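\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dv}{{\rm div}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Rectifiability of the capillary boundary]{A direct proof of boundary rectifiability for varifolds with capillary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the boundary rectifiability theorem of Wang and Zhang for varifolds with capillary boundary, in every dimension and co-dimension.
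Two computations with tangential variations show that the boundary measure has no holes along affine combinations of nearby boundary points.
The maximal inequality then produces Lipschitz graphs.
The proof uses no tangent cones, no compactness theorem for varifolds and no outside rectifiability criterion.
It also shows that the lower bound on the density of the varifold can be dropped from the theorem.

\medskip
\noindent{\bf MSC 2020: 49Q15, 28A75}\\
{\bf Keywords:} varifold, capillarity, rectifiability, monotonicity inequality, maximal function
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the boundary of a weak capillary submanifold, that is, of a generalized surface which meets the wall of a container at a given angle.
Varifolds meeting the wall at a right angle were studied by Gr\"uter-Jost \cite{GJ86}.
For other angles, Kagaya-Tonegawa \cite{KT17} gave a formulation in co-dimension one based on the wetting energy.
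Wang-Zhang \cite{WZ25} proposed a formulation that works in every co-dimension, in which the boundary is a measure on the planes making the correct angle with the wall.
We start with their definitions.

Throughout, $\Omega\subset\R^{n+1}$ is a bounded domain of class $C^2$ with boundary $S$ and inner unit normal $\nu^S$.
We fix $\beta\in C^1(S,(0,\pi))$ and an integer $1\leq m\leq n$, and we identify an $m$-plane $P$ with the orthogonal projection onto it.

\begin{definition}[Varifolds with capillary boundary]\label{Defn:varifold}
Let $G_{m,\beta}(S)$ consist of the pairs $(x,P)$ with $x\in S$, $\abs{P\nu^S(x)}=\sin\beta(x)$ and $P\cap T_xS\perp P\nu^S(x)$.
For such a pair put $\bn(x,P)=P\nu^S(x)/\abs{P\nu^S(x)}$.
An $m$-varifold $V$ on $\overline\Omega$, with weight $\mu_V$, belongs to ${\bf V}^m_\beta(\Omega)$ if there are a Radon measure $\Gamma$ on $G_{m,\beta}(S)$ and a field $\bH\in L^1(\mu_V)$, tangent to $S$ at $\mu_V$-a.e.\ point of $S$, such that
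\[
\int\dv_P\varphi\rd V(x,P)=-\int\ip{\bH}{\varphi}\rd\mu_V-\int\ip{\bn(x,P)}{\varphi(x)}\rd\Gamma(x,P)
\]
for every $\varphi\in C^1(\overline\Omega,\R^{n+1})$ tangent to $S$.
One calls $\Gamma$ the \emph{boundary varifold} of $V$.
\end{definition}

Disintegrate $\Gamma=\sigma_\Gamma\otimes\Gamma^x$, where $\sigma_\Gamma$ is the projection of $\Gamma$ to $S$.
Let $w(x)$ be the component of $\int\bn(x,P)\rd\Gamma^x(P)$ tangent to $S$; this is the field $\cos\beta\,\bn_W$ of \cite{WZ25}.
Then $\abs{w}\leq1$, and
\begin{equation}\label{eq:first-variation}
\int\dv_P\varphi\rd V=-\int\ip{\bH}{\varphi}\rd\mu_V-\int\ip{w}{\varphi}\rd\sigma_\Gamma
\qquad\text{for all $C^1$ fields $\varphi$ tangent to }S.
\end{equation}

\subsection{Main result}

The theorem describes $\sigma_\Gamma$ at the following points.

\begin{definition}[Capillary boundary point]\label{Defn:point}
A point $y\in{\rm spt}\,\sigma_\Gamma$ with $\cos\beta(y)\neq0$ belongs to $\sP_{\rm cb}(\Gamma)$ if there are a unit vector $\tau\in T_yS$ and numbers $\epsilon,c,\rho>0$ such that, for $\sigma_\Gamma$-a.e.\ $x\in B_\rho(y)$,
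\begin{enumerate}
\item[(C1)] $\ip{w(x)}{\tau}\geq\epsilon$,
\item[(C2)] $\abs{\ip{w(x)}{x-y}}\leq c\abs{x-y}^2$.
\end{enumerate}
\end{definition}

This is \cite[Definition 1.3]{WZ25}, with a factor $\abs{\cos\beta(y)}$ absorbed into $c$.
Put
\[
E_\ast=\{x:\Theta^{m-1}_\ast(\sigma_\Gamma,x)>0\},\qquad\sigma_{\ast\Gamma}=\sigma_\Gamma\llcorner E_\ast.
\]

\begin{theorem}[Boundary rectifiability]\label{Thm:main}
Suppose that $V\in{\bf V}^m_\beta(\Omega)$ has boundary varifold $\Gamma$ and that $\bH\in L^p(\mu_V)$, where $m<p<\infty$.
Then $\sigma_{\ast\Gamma}\llcorner A$ is $(m-1)$-rectifiable whenever $A\subseteq\sP_{\rm cb}(\Gamma)$ is $\sigma_\Gamma$-measurable.
\end{theorem}

Wang and Zhang prove this, as their first main result \cite[Theorem 1.4]{WZ25}, under the further hypothesis that $\Theta^m(\mu_V,\cdot)\geq a>0$ holds $\mu_V$-a.e.
We do not need that hypothesis, so $V$ itself need not be rectifiable.
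Their results on tangent cones and on compactness are not revisited here.

\subsection{Comparison with earlier work}

The proof in \cite{WZ25} follows the scheme that De Masi \cite{DeMasi21} developed for free boundaries, building on \cite{DDG18}; see also De Masi-Edelen-Gasparetto-Li \cite{DEGL24}.
One first shows that the normal part of the first variation is a measure, and estimates both boundary measures to obtain a monotonicity inequality.
Allard's rectifiability and compactness theorems then yield tangent cones.
Approximate continuity of the density identifies the spine of each cone with the support of the blown-up boundary measure, which is shown to be flat.
The Marstrand-Mattila criterion finishes the proof.

We use none of these results.
Our argument has three parts.
\begin{enumerate}
\item Adding a quadratic multiple of $\tau$ to the position vector gives the boundary term a sign.
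The monotonicity inequality then follows as in the interior, and normal variations never appear.
\item The monotonicity inequality says that $x-y$ nearly lies in $P$ for most $(x,P)$ near a capillary boundary point $y$.
This property passes to affine combinations of such points.
It lets us slide a small ball from $y$ to any such combination while keeping a fixed share of its boundary measure.
\item A measure with this property, and with bounded mass ratios, gives positive measure to a Lipschitz graph.
The graph lies over the set where two maximal functions are bounded.
\end{enumerate}

Several ideas are borrowed.
The computation in (1) is Allard's \cite{Allard72}.
Tangential fields alone are used for boundary monotonicity in \cite{GJ86} and \cite[Section 4]{DDHM18}, and testing in the direction $\tau$ to control $\sigma_\Gamma$ comes from \cite{WZ25}.
Part (2) is a form of cone splitting; compare Cheeger-Naber \cite{CN13}.
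Part (3), which we prove in full, is a relative of the Marstrand-Mattila criterion.
The use of a projection, and of the excess mass carried by a nearly vertical piece, goes back to Marstrand \cite{Marstrand61} and Mattila \cite{Mattila75}, see \cite[Chapter 16]{Mattila95}.
For related constructions of Lipschitz graphs from projections see David-Semmes \cite{DS93} and Martikainen-Orponen \cite{MO18}, who also use the maximal function of a projected measure.
Pigati \cite{Pigati26} has recently indicated a substitute for the criterion in a different problem.

\subsection{Outline of the paper}

Section \ref{Sec:2} fixes notation and lists the textbook facts that we use.
Parts (1), (2) and (3) are carried out in Sections \ref{Sec:3}, \ref{Sec:4} and \ref{Sec:5}.
Theorem \ref{Thm:main} is deduced in Section \ref{Sec:6}.

\section{Preliminaries}\label{Sec:2}

We use the following notation.
\begin{itemize}
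\item $k=m-1$, $\alpha=1-\frac mp\in(0,1)$, $\mu=\mu_V$ and $\sigma=\sigma_\Gamma$. Both measures are finite.
\item $B_r(x)$ is the closed ball, $B_r=B_r(0)$, and $\omega_k$ is the volume of the unit ball of $\R^k$.
The lower and upper limits of $\sigma(B_r(x))/(\omega_kr^k)$ as $r\searrow0$ are $\Theta^k_\ast(\sigma,x)$ and $\Theta^{\ast k}(\sigma,x)$.
\item $P^\perp={\rm Id}-P$, and $\int_B\cdots\rd V$ is the integral over the pairs $(x,P)$ with $x\in B$.
\item $\gamma:\R\to[0,1]$ is smooth and non-increasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
\item $d\in C^2_c(\R^{n+1})$ agrees near $S$ with the signed distance to $S$, positive in $\Omega$, and $\nu=\nabla d$.
Thus $d=0$ and $\nu=\nu^S$ on $S$.
\item A measure is \emph{$k$-rectifiable} if it equals $\theta\cH^k\llcorner M$, where $M$ is covered, up to an $\cH^k$-null set, by countably many Lipschitz images of subsets of $\R^k$ (equivalently, by countably many $k$-dimensional $C^1$ submanifolds).
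\end{itemize}

\subsection{Facts from measure theory}

Besides the theorems of Egorov and Radon-Nikodym, we need three facts about a finite Radon measure $\xi$ on a Euclidean space; see \cite[Chapters 2 and 6]{Mattila95}.
\begin{enumerate}
\item[(F1)] Let $G$ be a Borel set and $0<t<\infty$.
If $\Theta^{\ast k}(\xi,\cdot)\geq t$ on $G$, then $\xi(G)\geq t\cH^k(G)$.
If $\Theta^{\ast k}(\xi,\cdot)\leq t$ on $G$, then $\xi(G)\leq2^kt\cH^k(G)$.
\item[(F2)] If $E$ is a Borel set, then $\xi(B_r(y)\setminus E)/\xi(B_r(y))\to0$ as $r\searrow0$ for $\xi$-a.e.\ $y\in E$.
\item[(F3)] If $\xi$ is a measure on $\R^k$ and $t>0$, then by the $5r$-covering lemma
\[
\cH^k\{z\in\R^k:\xi(B_s(z))>ts^k\text{ for some }s>0\}\leq5^k\omega_k\,\xi(\R^k)/t.
\]
\end{enumerate}

\subsection{Capillary boundary points with uniform constants}

For an integer $\Lambda\geq1$, let $\sP_\Lambda$ be the set of $y\in S$ that admit a unit vector $\tau_y\in T_yS$ with
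\begin{equation}\label{eq:uniform}
\ip{w(x)}{\tau_y}\geq\Lambda^{-1},\qquad\abs{\ip{w(x)}{x-y}}\leq\Lambda\abs{x-y}^2
\qquad\text{for $\sigma$-a.e.\ $x$ with }\abs{x-y}<\Lambda^{-1}.
\end{equation}
These sets increase with $\Lambda$, and they cover $\sP_{\rm cb}(\Gamma)$.
They are compact: if $y_j\to y$ with $y_j\in\sP_\Lambda$, we may assume that $\tau_{y_j}$ converges, and \eqref{eq:uniform} passes to the limit outside a countable union of null sets.

In Sections \ref{Sec:2}--\ref{Sec:4}, constants $C$ may depend on $\Omega,V,\bH,\Gamma,p,\gamma$ and $\Lambda$, but not on points or radii.

\subsection{Variations in a fixed direction}

For $u\in\R^{n+1}$ put $Y_u=u-\ip{u}{\nu}\nu$.
This $C^1$ field is tangent to $S$ and satisfies $\abs{Y_u}+\abs{DY_u}\leq C\abs{u}$.
Since $w$ is tangent to $S$, we have $\ip{w}{Y_u}=\ip{w}{u}$ on $S$.

\begin{lemma}\label{Lem:direction}
For $f\in C^1_c(\R^{n+1})$ and $u\in\R^{n+1}$,
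\[
\Big|\int f\ip{w}{u}\rd\sigma+\int\ip{P\nabla f}{u}\rd V\Big|
\leq C\int\Big(\abs{\nabla f}\,\abs{\ip{u}{\nu}}+\abs{u}\,\abs{f}\,(1+\abs{\bH})\Big)\rd\mu.
\]
\end{lemma}

\begin{proof}
Take $\varphi=fY_u$ in \eqref{eq:first-variation} and use
$\dv_P\varphi=\ip{P\nabla f}{u}-\ip{u}{\nu}\ip{P\nabla f}{\nu}+f\dv_PY_u$.
\end{proof}

\section{Monotonicity inequality}\label{Sec:3}

The failure of $V$ to be a cone at $y$ is measured by
\[
D(y,r)=\int_{B_r(y)\setminus\{y\}}\frac{\abs{P^\perp(x-y)}^2}{\abs{x-y}^{m+2}}\rd V(x,P).
\]

\begin{proposition}\label{Prop:mono}
For every $y\in\sP_\Lambda$ we have $\lim_{r\searrow0}D(y,r)=0$, and for all $r>0$
\begin{equation}\label{eq:growth}
\mu(B_r(y))\leq Cr^m,\qquad\int_{B_r(y)}\abs{\bH}\rd\mu\leq Cr^{k+\alpha},\qquad\sigma(B_r(y))\leq Cr^k.
\end{equation}
\end{proposition}

\begin{proof}
Translate so that $y=0$, and put $\tau=\tau_y$ and $r_0=1/(2\Lambda)$.

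\noindent{\bf Step 1. We construct the test field.}

Let $\psi(x)=\ip{x}{\nu(x)}-d(x)$ and
\[
X(x)=x-\psi(x)\nu(x)+\Lambda^2\abs{x}^2Y_\tau(x).
\]
Since $\psi(0)=0$ and $\nabla\psi(x)=\nabla^2d(x)\,x$, we have
\begin{equation}\label{eq:X}
\abs{X-x}\leq C\abs{x}^2,\qquad\abs{DX-{\rm Id}}\leq C\abs{x}\qquad\text{on }B_1.
\end{equation}
On $S$ the vector $x-\psi\nu$ is the tangential part of $x$, so $X$ is tangent to $S$.
Moreover, \eqref{eq:uniform} gives
\begin{equation}\label{eq:sign}
\ip{w}{X}=\ip{w}{x}+\Lambda^2\abs{x}^2\ip{w}{\tau}\geq0\qquad\sigma\text{-a.e.\ in }B_{r_0}.
\end{equation}

\noindent{\bf Step 2. We derive a differential inequality.}

Let $0<r\leq r_0$, and evaluate $\gamma$ and $\gamma'$ at $\abs{x}/r$.
Put
\[
I(r)=\frac1{r^m}\int\gamma\rd\mu,\qquad J(r)=\frac1{r^{m+2}}\int\abs{\gamma'}\frac{\abs{P^\perp x}^2}{\abs{x}}\rd V.
\]
Differentiating $r^mI$ shows that $\int\frac{\abs{x}}r\gamma'\rd\mu=-r^m(mI+rI')$.
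By \eqref{eq:X} and $\gamma'\leq0$,
\[
\dv_P(\gamma X)=\gamma\,\dv_PX+\frac{\gamma'}{r\abs{x}}\ip{Px}{X}
\geq(m-Cr)\gamma+(1+Cr)\frac{\abs{x}}r\gamma'+\abs{\gamma'}\frac{\abs{P^\perp x}^2}{r\abs{x}}.
\]
By \eqref{eq:first-variation} and \eqref{eq:sign}, the integral of the left side is at most $Cr\int\gamma\abs{\bH}\rd\mu$.
Dividing by $r^{m+1}$, we get
\[
J\leq(1+Cr)I'+CI+Cr^{-m}\int\gamma\abs{\bH}\rd\mu.
\]
The inequality $t\leq1+t^p$ with $t=r^{m/p}\abs{\bH}$ bounds the last term by $Cr^{\alpha-1}(I+\|\bH\|_{L^p(\mu)}^p)$.
Hence $I'+C_1r^{\alpha-1}(1+I)\geq J/C_1$ for some constant $C_1$, and therefore
\begin{equation}\label{eq:mono}
\frac{{\rm d}}{{\rm d}r}\Big(e^{C_1r^\alpha/\alpha}\big(1+I(r)\big)\Big)\geq\frac{J(r)}{C_1}\geq0.
\end{equation}

\noindent{\bf Step 3. We draw the conclusions.}

Since $I(r_0)\leq r_0^{-m}\mu(\overline\Omega)$, integrating \eqref{eq:mono} gives $I\leq C$ on $(0,r_0]$ and $\int_0^{r_0}J\rd r\leq C$.
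The bound on $I$ gives the first estimate in \eqref{eq:growth}, which is trivial for $r\geq r_0/2$.
The second follows by H\"older's inequality.
For the third, Lemma \ref{Lem:direction} with $f=\gamma(\abs{x}/r)$, $u=\tau$ and $r\leq r_0$ gives $\Lambda^{-1}\sigma(B_{r/2})\leq Cr^k$; large radii are again trivial.

Finally, for $0<\abs{x}\leq r_0/2$,
\[
\int_0^{r_0}r^{-m-2}\abs{\gamma'(\abs{x}/r)}\rd r=\abs{x}^{-m-1}\int_{1/2}^1t^m\abs{\gamma'(t)}\rd t.
\]
Fubini's theorem now gives $D(0,r_0/2)\leq C\int_0^{r_0}J\rd r<\infty$, so $D(0,r)\to0$ by dominated convergence.
\end{proof}

\section{Boundary measure along affine combinations}\label{Sec:4}

In this section and the next, $k\geq1$.

\begin{definition}[Filling]\label{Defn:filling}
Let $\lambda>0$.
We say that $\sigma$ \emph{fills $E$ with constant $\lambda$} if for every $R\geq1$ there is $r_R>0$ such that
\begin{equation}\label{eq:filling}
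\sigma\Big(B_r\Big(y+\sum_{i=1}^kt_i(y_i-y)\Big)\Big)\geq\lambda r^k
\end{equation}
whenever $0<r\leq r_R$, $y\in E$, $y_1,\ldots,y_k\in E\cap B_{Rr}(y)$ and $\abs{t_1},\ldots,\abs{t_k}\leq R$.
\end{definition}

It is essential that $\lambda$ does not depend on $R$.

\begin{proposition}\label{Prop:filling}
Let $E\subset\sP_\Lambda$ satisfy
\begin{enumerate}
\item[(a)] $\sigma(B_r(y))\geq r^k/\Lambda$ for all $y\in E$ and $0<r\leq1/\Lambda$,
\item[(b)] $\sup_{y\in E}D(y,r)\to0$ as $r\searrow0$.
\end{enumerate}
Then $\sigma$ fills $E$ with constant $\lambda=2^{-k-1}\Lambda^{-2}$.
\end{proposition}

\begin{proof}
Fix $R$, and let $y,y_i,t_i$ be as in Definition \ref{Defn:filling}.
The symbols $O$ and $o$ refer to $r\searrow0$.
They may depend on $R$, but are uniform in $y,y_i,t_i$ and in the parameter $t$ below.
Translate so that $y=0$, and put
\[
\tau=\tau_y,\qquad v=\sum_it_iy_i,\qquad N=kR^2+1,\qquad B=B_{Nr}.
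\]
Then $B_r(tv)\subset B$ for $0\leq t\leq1$, and $B\subset B_{2Nr}(y_i)$.
We assume that $2Nr<1/\Lambda$.

\noindent{\bf Step 1. We show that $v$ is almost tangent to $V$ and to $S$, and almost orthogonal to $w$.}

By the Cauchy-Schwarz inequality, \eqref{eq:growth} and (b), each $q\in\{0,y_1,\ldots,y_k\}$ satisfies
\[
\int_B\abs{P^\perp(x-q)}\rd V\leq\Big(\mu(B)\,(2Nr)^{m+2}D(q,2Nr)\Big)^{1/2}=o(r^{m+1}).
\]
By \eqref{eq:uniform}, it also satisfies $\ip{w(x)}{x-q}=O(r^2)$ for $\sigma$-a.e.\ $x\in B$.
Writing $y_i=x-(x-y_i)$, we obtain
\begin{gather}
\int_B\big(\abs{P^\perp x}+\abs{P^\perp v}\big)\rd V=o(r^{m+1}),\label{eq:tangent}\\
\ip{w}{v}=O(r^2)\qquad\sigma\text{-a.e.\ in }B.\label{eq:orthogonal}
\end{gather}
Since $d(y_i)=d(0)=0$, Taylor's formula gives $\ip{y_i}{\nu(0)}=O(r^2)$.
So both $u=\tau$ and $u=v/r$ satisfy $\abs{u}=O(1)$ and $\ip{u}{\nu}=O(r)$ on $B$.
For these two vectors, Lemma \ref{Lem:direction} and \eqref{eq:growth} give
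\begin{equation}\label{eq:identity}
\int f\ip{w}{u}\rd\sigma=-\int\ip{P\nabla f}{u}\rd V+O(r^{k+\alpha})
\end{equation}
for every $C^1$ function $f$ supported in $B$ with $\abs{f}+r\abs{\nabla f}=O(1)$.

\noindent{\bf Step 2. We slide a ball from $0$ to $v$.}

For $0\leq t\leq1$ put
\[
f_t(x)=\gamma\Big(\frac{\abs{x-tv}}r\Big),\qquad F(t)=-\int\partial_\tau f_t\rd\mu.
\]
The gradient of $f_t$ is parallel to $x-tv$, and $\abs{P^\perp\nabla f_t}\leq Cr^{-2}\abs{P^\perp(x-tv)}$.
Hence \eqref{eq:identity} with $u=\tau$ and \eqref{eq:tangent} give
\begin{equation}\label{eq:F}
\int f_t\ip{w}{\tau}\rd\sigma=F(t)+o(r^k).
\end{equation}
Next let $h_t=r\partial_\tau f_t$, so that $\abs{h_t}+r\abs{\nabla h_t}=O(1)$.
Using \eqref{eq:tangent}, then \eqref{eq:identity} with $u=v/r$, and finally \eqref{eq:orthogonal} with $\sigma(B)=O(r^k)$, we find
\begin{align*}
F'(t)=\int\ip{\nabla h_t}{v/r}\rd\mu
&=\int\ip{P\nabla h_t}{v/r}\rd V+o(r^k)\\
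&=-\int h_t\ip{w}{v/r}\rd\sigma+o(r^k)=o(r^k).
\end{align*}
Thus $F(1)=F(0)+o(r^k)$.
By $\abs{w}\leq1$, \eqref{eq:F}, \eqref{eq:uniform} and (a),
\[
\sigma(B_r(v))\geq\int f_1\ip{w}{\tau}\rd\sigma=\int f_0\ip{w}{\tau}\rd\sigma+o(r^k)
\geq\frac{\sigma(B_{r/2})}{\Lambda}+o(r^k)\geq2\lambda r^k+o(r^k).
\]
This proves \eqref{eq:filling} for small $r$.
\end{proof}

\section{Construction of Lipschitz graphs}\label{Sec:5}

No varifold appears in this section.

\begin{proposition}\label{Prop:graph}
Let $\sigma$ be a finite Radon measure on $\R^{n+1}$, and let $E$ be compact with $\sigma(E)>0$.
Suppose that $\sigma$ fills $E$ with constant $\lambda$, and that $\sigma(B_r(y))\leq Kr^k$ for all $y\in E$ and $r>0$.
Then $E$ contains a Lipschitz graph $G$ over a compact subset of a $k$-plane, with $\sigma(G)>0$.
\end{proposition}

\begin{proof}
Put $T=4\cdot30^kK$ and $\kappa=2^{-k-1}\lambda$, and fix $\eta\in(0,\frac1{10}]$ with $\lambda/(3\eta)>5^kT$.
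Call a segment of length $r>0$ \emph{heavy} if $\sigma(B_{\eta r}(x))\geq\lambda(\eta r)^k$ at each of its points $x$.

\noindent{\bf Step 1. We find heavy segments.}

We claim that there is $r_\ast>0$ such that the following hold for $y\in E$ and $0<r\leq r_\ast$.
\begin{enumerate}
\item[(i)] If $y'\in E$ and $\abs{y'-y}=r$, then $[y,y']$ is heavy.
\item[(ii)] If $\sigma(B_r(y)\setminus E)\leq\lambda r^k/2$, then there is a $k$-dimensional subspace $L$ such that $[y,y+v]$ is heavy for every $v\in L$ with $\abs{v}=r$.
\end{enumerate}
For $0<\rho<1$, the points of $B_r(y)$ within distance $\rho r$ of an affine subspace of dimension less than $k$ can be covered by $C(k)\rho^{1-k}$ balls of radius $2\rho r$.
Each of these balls that meets $E$ has measure at most $K(4\rho r)^k$.
So we can fix $\rho=\rho(k,K,\lambda)$ such that the part of $E$ in any such set has measure less than $\lambda r^k/2$.
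Let $R=\max\{\eta^{-1},\rho^{-k}\}$ and $r_\ast=r_R$.

Statement (i) is \eqref{eq:filling} at radius $\eta r$, with every $y_i$ equal to $y'$.

In (ii), taking every $y_i$ equal to $y$ in \eqref{eq:filling} gives $\sigma(E\cap B_r(y))\geq\lambda r^k/2$.
We can therefore choose $y_1,\ldots,y_k\in E\cap B_r(y)$ in turn, with $y_i$ at distance more than $\rho r$ from the affine hull of $y,y_1,\ldots,y_{i-1}$.
The vectors $y_i-y$ have length at most $r$ and span a parallelepiped of $k$-volume at least $(\rho r)^k$.
Let $L$ be their span.
By Cramer's rule, every vector of $L\cap B_r$ equals $\sum_it_i(y_i-y)$ with $\abs{t_i}\leq\rho^{-k}$.
Now (ii) follows from \eqref{eq:filling} at radius $\eta r$.

\noindent{\bf Step 2. We choose the base of the graph.}

By (F2) there is $y\in E$ with $\sigma(B_s(y)\setminus E)=o(s^k)$ as $s\searrow0$.
Apply the map $x\mapsto(x-y)/s$ for a small $s$, and multiply the image measure by $s^{-k}$.
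This preserves $K$, $\lambda$ and heaviness, so we may assume that
\[
0\in E,\qquad r_\ast\geq8,\qquad\sigma(B_6\setminus E)\leq5^{-k}\kappa/4.
\]
Let $L_0$ be a subspace given by (ii) for $y=0$ and $r=1$, and let $\pi$ be the orthogonal projection onto $L_0$.
Put $Q_s(z)=\{x\in B_6:\abs{\pi x-z}\leq s\}$.
Let $Z$ be the set of $z\in L_0\cap B_1$ such that
\begin{equation}\label{eq:Z}
\sigma(Q_s(z))\leq Ts^k\quad\text{and}\quad\sigma(Q_s(z)\setminus E)\leq\kappa s^k\qquad\text{for all }s>0.
\end{equation}
This set is compact, because $Q_s(z)\subset Q_{s+\abs{z-z'}}(z')$.
Apply (F3) to the images under $\pi$ of $\sigma\llcorner B_6$ and $\sigma\llcorner(B_6\setminus E)$.
Each condition in \eqref{eq:Z} fails on a set of measure at most $\omega_k/4$, so $\cH^k(Z)\geq\omega_k/2$.
We define
\[
G=E\cap B_4\cap\pi^{-1}(Z).
\]

\noindent{\bf Step 3. We show that $G$ is a Lipschitz graph.}

We claim that if $z\in Z$ and $[a,b]\subset B_4$ is a heavy segment of length $r$, then
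\begin{equation}\label{eq:transversal}
\abs{\pi a-z}\leq2\eta r\quad\Longrightarrow\quad\abs{\pi(b-a)}>2\eta r.
\end{equation}
Otherwise the whole segment projects into $B_{4\eta r}(z)$.
Choose at least $1/(3\eta)$ points on it, at spacing $3\eta r$.
The balls of radius $\eta r$ about these points are disjoint and lie in $Q_{5\eta r}(z)$.
Hence
\[
\frac{\lambda}{3\eta}(\eta r)^k\leq\sigma(Q_{5\eta r}(z))\leq5^kT(\eta r)^k,
\]
contrary to the choice of $\eta$.

If $a,b\in G$ are distinct, then $[a,b]$ is heavy by (i).
Taking $z=\pi a$ in \eqref{eq:transversal} gives $\abs{\pi(b-a)}>2\eta\abs{b-a}$.
So $G$ is a Lipschitz graph over $\pi(G)$.

\noindent{\bf Step 4. We show that $\pi(G)=Z$.}

Fix $z\in Z$.
Since $\kappa<\lambda$, the second condition in \eqref{eq:Z} has the following consequence:
\begin{equation}\label{eq:meet}
\text{if $x$ lies on a heavy segment of length $r$ in $B_4$ and $\pi x=z$, then $B_{\eta r}(x)$ meets $E$.}
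\end{equation}
Put $r_j=2^{-j}$.
We construct points $p_j\in E$, $j\geq1$, with
\begin{equation}\label{eq:induction}
\abs{p_j}\leq4-4r_j,\qquad\abs{\pi p_j-z}\leq2\eta r_j.
\end{equation}
By the choice of $L_0$, \eqref{eq:meet} applies with $x=z$ and $r=1$.
Any $p_1\in E\cap B_\eta(z)$ satisfies \eqref{eq:induction}.

Suppose that $p_j$ has been found.
Then $B_{r_j}(p_j)\subset Q_{2r_j}(z)$, so $\sigma(B_{r_j}(p_j)\setminus E)\leq\kappa(2r_j)^k=\lambda r_j^k/2$.
Let $L$ be given by (ii) for $y=p_j$ and $r=r_j$.
By \eqref{eq:transversal}, $\abs{\pi v}\geq2\eta\abs{v}$ for all $v\in L$.
As $\dim L=\dim L_0$, there is $v\in L$ with $\pi v=z-\pi p_j$, and it satisfies $\abs{v}\leq r_j$.
Now \eqref{eq:meet} with $x=p_j+v$ gives a point $p_{j+1}\in E\cap B_{\eta r_j}(p_j+v)$.
It satisfies $\abs{p_{j+1}-p_j}\leq2r_j$ and $\abs{\pi p_{j+1}-z}\leq\eta r_j$, so \eqref{eq:induction} holds for $j+1$.

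The points $p_j$ converge to a point of $E\cap B_4$ that projects to $z$.
Thus $\pi(G)=Z$, and $\cH^k(G)\geq\cH^k(Z)>0$.
Since $\Theta^{\ast k}(\sigma,\cdot)\geq\lambda/\omega_k$ on $E$ by \eqref{eq:filling}, (F1) gives $\sigma(G)>0$.
\end{proof}

\section{Rectifiability of the boundary measure}\label{Sec:6}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
If $m=1$, then $E_\ast$ is the countable set of atoms of $\sigma$, and there is nothing to prove.
Let $m\geq2$ and put
\[
E_\Lambda=\{y\in\sP_\Lambda:\sigma(B_r(y))\geq r^k/\Lambda\text{ for all }0<r\leq1/\Lambda\}.
\]
These sets cover $\sP_{\rm cb}(\Gamma)\cap E_\ast$.
They are compact, because $y\mapsto\sigma(B_r(y))$ is upper semicontinuous.
By \eqref{eq:growth} and (F1), $\sigma\llcorner E_\Lambda\ll\cH^k$.

Among the countable unions of compact $k$-dimensional Lipschitz graphs contained in $E_\Lambda$, choose one of largest $\sigma$-measure and call it $M_\Lambda$.
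Suppose that $\sigma(E_\Lambda\setminus M_\Lambda)>0$.
By Proposition \ref{Prop:mono}, the Borel functions $D(\cdot,r)$ decrease to $0$ on $E_\Lambda$ as $r\searrow0$.
Egorov's theorem gives a compact set $E\subset E_\Lambda\setminus M_\Lambda$ of positive measure on which the convergence is uniform.
By Proposition \ref{Prop:filling}, $\sigma$ fills $E$.
By \eqref{eq:growth} and Proposition \ref{Prop:graph}, $E$ then contains a compact Lipschitz graph of positive measure.
This contradicts the choice of $M_\Lambda$.

Hence $\sigma_{\ast\Gamma}\llcorner A$ is concentrated on the $k$-rectifiable set $M=\bigcup_\Lambda M_\Lambda$, and it is absolutely continuous with respect to the sigma-finite measure $\cH^k\llcorner M$.
By the Radon-Nikodym theorem it equals $\theta\cH^k\llcorner M$ for an integrable $\theta\geq0$.
Replacing $M$ by $\{\theta>0\}$ completes the proof.
\end{proof}

\end{document}
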